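\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A four-block renormalisation group algorithm with guaranteed accuracy for quantum rings with a large number of states per site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A modified four-block density matrix renormalisation group scheme is described, and its accuracy is proved. For a gapped ring with fixed coupling strength and arbitrary on-site terms, its cost is polynomial in the number $d$ of states per site. The previous rigorous bound grows as $\exp(\ln^3 d)$. On a uniform gapped ring of $N$ sites, low-lying energies are obtained to absolute accuracy $\delta$ in $(N/\delta)^{o(1)}$ arithmetic operations. This remains true for spin-Peierls, Bose-Hubbard and $\phi^4$ rings, whose sites have infinitely many states. Degenerate and gapless spectra are also covered, at a cost polynomial in the number of levels in the chosen energy window.
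\end{abstract}

\maketitle

\section{Introduction}

The density matrix renormalisation group (DMRG) \cite{white} is the standard numerical tool for the low-lying spectra of one-dimensional lattice models. Its cost rises quickly with the number $d$ of states per site. This matters most for phonons and other bosons, where $d$ is infinite until a cutoff is imposed. Pseudo-sites \cite{jeckelmann} and optimised site bases \cite{zhang} reduce the burden. Bursill's four-block method \cite{bursill} takes another route. A ring of four identical blocks supplies the density matrix for a pair of blocks, so that the block length doubles at each step. The method gave accurate gaps for $XY$ spin-Peierls rings of up to 32 sites. In all of these schemes the accuracy is judged from numerical convergence, with no prior bound on the number of states needed.

Such bounds began with the area law \cite{hastings}. For a chain with gap $\Delta$, Arad, Kitaev, Landau and Vazirani \cite{aklv} bounded the entanglement entropy by $\tilde O(\Delta^{-1}\ln^3 d)$, where the tilde hides further logarithms. Polynomial-time algorithms at fixed $d$ followed \cite{lvv,alvv}. The closest to the present work is the rigorous renormalisation group of Arad, Landau, Vazirani and Vidick \cite{alvv}. Its bound on the block dimension contains the factor $\exp\tilde O(\Delta^{-1}\ln^3 d)$, which is superpolynomial in $d$. At fixed $d$ it takes time polynomial in the length $N$ for gapped chains, and $N^{O(\ln N)}$ when a fixed energy window is known only to hold polynomially many levels. Huang \cite{huang} computes the energy per site in time polynomial in the inverse error, which is again polynomial in $N$ if the total energy is wanted.

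For bosons, area laws were proved by Abrahamsen {\it et al.} \cite{abrahamsen} and by Kim and Kuwahara \cite{kim}. The latter also obtained quasi-polynomial bond dimensions, allowing long-range couplings and assuming parity symmetry in the $\phi^4$ case. Both papers leave the construction of an efficient algorithm open.

In this paper we give such an algorithm for nearest-neighbour couplings. It keeps the block doubling of Ref.~\cite{bursill}, but obtains the density matrix from a short imaginary-time evolution of a block joined to its mirror image. We prove that the cost is polynomial in $d$ at fixed ratio of coupling to gap. For uniform gapped rings it grows more slowly than any power of $N$, even with bosons.

Several ingredients are borrowed. Block bases that work for an unknown environment, and their selection by random sampling, come from Ref.~\cite{alvv}; see also the numerical version \cite{roberts}. Chebyshev filters and the use of many adjacent cuts come from Ref.~\cite{aklv}. Stochastic decoupling of bonds is standard \cite{hs}, and its relation to doubled Hamiltonians is discussed in Ref.~\cite{xue}. The main new step, in Section~\ref{weight}, is to sample the decoupling fields independently on each cut, so that the sampling errors multiply.

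The method is described in Section~\ref{method} and its accuracy is proved in Section~\ref{accuracy}. We then count its cost and apply it to bosons. All results are analytical.

\section{The mirror four-block method}
\label{method}

Consider a ring of $N\geq4$ sites with $d\geq2$ states each, and
\begin{equation}
H=\sum_{i=1}^N (h_i+V_i),\qquad
V_i=\sum_{\alpha=1}^{R}A_{i\alpha}B_{i+1,\alpha}.
\label{ham}
\end{equation}
The operators $h_i$, $A_{i\alpha}$ and $B_{i\alpha}$ are Hermitian and act on site $i$, and $R\leq d^2$. Constants are chosen so that each $h_i$ has lowest eigenvalue zero. The ring is called {\em uniform} if the operators do not depend on $i$. An open chain is a ring with one vanishing bond.

We measure the coupling by a number $J$ such that
\begin{equation}
Q_i\equiv\sum_\alpha\left(A_{i\alpha}^2+B_{i\alpha}^2\right)\leq \tfrac14 h_i+J
\qquad\text{for all } i.
\label{J}
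\end{equation}
If each bond is a sum of products of unit-norm Hermitian operators with coefficients $J_\alpha$, one may take $J=2\max_i\sum_\alpha|J_\alpha|$, whatever the on-site terms. A related measure was used in Ref.~\cite{sie} to bound bond dimensions. The term $h_i/4$ allows unbounded couplings as well.

Let $E_1\leq E_2\leq\cdots$ be the levels of $H$. Choose a window $\Delta$ and an accuracy $\delta$ with $0<\delta\leq\Delta\leq J$. The method requires an integer $\nu$ such that
\begin{equation}
\text{at most $\nu$ levels lie below } E_1+3\Delta .
\label{count}
\end{equation}
For a unique ground state with gap at least $3\Delta$ we may take $\nu=1$. Put
\begin{equation}
K=J/\Delta,\qquad w=J+\max_i\|h_i\|,\qquad L=\ln(2N\nu w/\delta).
\end{equation}
The parameters of the method are
\begin{align}
s&=\left\lceil 10^4K+10\left(KL^2/\ln^2 d\right)^{1/3}\right\rceil,
&q&=\lceil s\ln d\rceil, &\ell&=qs,\nonumber\\
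m_0&=2\nu s\,\lceil e^{14q}\rceil\, d^{4s},
&m&=(\ell+1)m_0, &\beta&=1/(sJ).
\label{parameters}
\end{align}

The ring is first divided into two arcs whose lengths differ by at most one. An arc of more than $4s$ sites is called {\em long}. A long arc is divided into $s$ bare sites, two sub-arcs whose lengths differ by at most one, and $s$ more bare sites, in that order. Repeating this gives at most $\log_2N$ generations of arcs.

Each arc is assigned a block space of dimension at most $m$, starting from the last generation. An arc which is not long keeps all its states. For a long arc whose sub-arcs have block spaces ${\cal B}_1$ and ${\cal B}_2$, the system space is
\begin{equation}
{\cal S}=(\mathbb{C}^d)^{\otimes s}\otimes{\cal B}_1\otimes{\cal B}_2\otimes(\mathbb{C}^d)^{\otimes s},
\qquad M\equiv\dim{\cal S}\leq m^2d^{2s}.
\end{equation}
Throughout, to {\em restrict} an operator $O$ to a subspace with projector $\Pi$ means to replace it by $\Pi O\Pi$. Let $H_{\cal S}$ be the Hamiltonian of the open arc, restricted to ${\cal S}$. Let $C_1,\ldots,C_{2R}$ be the operators $B_\alpha$ of its first site and $A_\alpha$ of its last. The renormalisation step is as follows.

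\begin{enumerate}
\item Draw $2\nu$ seed vectors $v_k\in{\cal S}$ with independent standard complex Gaussian components. Set $\sigma(0)=\sum_k|v_k\rangle\langle v_k|$.

\item Solve the linear equation
\begin{equation}
\frac{d\sigma}{d\tau}=-H_{\cal S}\sigma-\sigma H_{\cal S}+\sum_\mu C_\mu\sigma C_\mu .
\label{master}
\end{equation}

\item At each of the times $\tau=0,\beta,\ldots,\ell\beta$, take the $m_0$ leading eigenvectors of $\sigma(\tau)$, or all of them if $M\leq m_0$. Their joint span is the new block space ${\cal B}$.

\item Store the restrictions of $H_{\cal S}$ and the $C_\mu$ to ${\cal B}$.
\end{enumerate}

Finally, $H$ is restricted to the product of the block spaces of the two largest arcs and diagonalised. We denote the resulting levels by $\tilde E_j$. They are variational for every choice of seeds.

If $\sigma$ is read as a vector in the product of ${\cal S}$ and its conjugate, then (\ref{master}) is imaginary-time evolution under
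\begin{equation}
H_{\text{super}}=H_{\cal S}\otimes1+1\otimes\overline{H}_{\cal S}-\sum_\mu C_\mu\otimes\overline{C}_\mu .
\label{super}
\end{equation}
This is a ring of four blocks and some bare sites, and step 3 keeps its leading Schmidt vectors. The two junctions are artificial. Their role is to make $\sigma$ account for the action of any real environment on the arc. No reflection symmetry of $H$ is assumed.

\section{Accuracy of the method}
\label{accuracy}

\noindent{\bf Theorem 1.} {\em Assume (\ref{J}) and (\ref{count}). With probability at least $1-1/N$,
\begin{equation}
E_j\leq\tilde E_j\leq E_j+\delta\qquad\text{for every $j$ with } E_j\leq E_1+\Delta .
\end{equation}
The number of states retained per block satisfies, with an absolute constant,}
\begin{equation}
\ln m=O\!\left(\ln\nu+K\ln d+(K\ln d)^{1/3}L^{2/3}\right).
\label{mbound}
\end{equation}

Since $10^4\leq s\leq2q$ and $d^s\leq e^q$, the definitions give
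\begin{equation}
m\leq4s(qs+1)\nu e^{18q}\leq\nu e^{20q},\qquad M\leq\nu^2e^{42q}.
\label{sizes}
\end{equation}
This proves (\ref{mbound}). The rest of the section proves the error bound.

\subsection{Operators at the end of a segment}

For a proper segment $X$ of the ring, let $H_X$ be its open-chain Hamiltonian and $E_X$ its ground state energy. We claim that, if $i$ is an end site of $X$,
\begin{equation}
Q_i\leq\tfrac12(H_X-E_X)+2J.
\label{end}
\end{equation}
For a single site this follows from (\ref{J}). Otherwise remove $i$, leaving a segment $X'$ whose end $i'$ is coupled to $i$ by a bond $V$, and assume (\ref{end}) for $X'$.

The inequality $\pm2AB\leq A^2+B^2$ gives $\pm V\leq(Q_i+Q_{i'})/2$. Taking the product of the ground states of $h_i$ and $H_{X'}$ as a trial state, we find $E_X\leq E_{X'}+3J/2$. In the other direction, $H_X\geq h_i-Q_i/2+E_{X'}-J$. Hence
\begin{equation}
H_X-E_X\geq h_i-\tfrac12Q_i-\tfrac52J\geq\tfrac72Q_i-\tfrac{13}{2}J,
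\end{equation}
which implies (\ref{end}).

Writing $Q_{\partial X}$ for the sum of $Q_i$ over the two ends, we have
\begin{equation}
Q_{\partial X}\leq H_X-E_X+4J.
\label{ends}
\end{equation}
This bound also controls the squares of restricted end operators, because $(\Pi A\Pi)^2\leq\Pi A^2\Pi$.

\subsection{Decoupling the bonds}

Fix a long arc. Let ${\cal R}$ be any subspace of the states of the rest of the ring, with ${\cal S}$ and ${\cal R}$ chosen independently of this arc's seeds. Let $H'$ be the restriction of $H$ to ${\cal S}\otimes{\cal R}$, and let $\Pi$ project onto ${\cal B}$.

Divide the ring into nested pieces $y=0,\ldots,s+1$. Piece 0 is the core formed by the two sub-arcs. For $1\leq y\leq s$, piece $y$ consists of the two bare sites at distance $y$ from the core. Piece $s+1$ is the rest of the ring. Let $E_c$ and $E_r$ be the unrestricted ground state energies of the core and the rest, and put $E_*=E_c+E_r$. Then
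\begin{equation}
H'-E_*=\sum_{y=0}^{s+1}G_y+\sum_{y=1}^{s+1}\sum_\mu C_{y\mu}D_{y\mu}.
\end{equation}
Here $G_y\geq0$ is the restricted Hamiltonian of piece $y$, with $E_c$ or $E_r$ subtracted where appropriate. The operator $C_{y\mu}$ acts on piece $y-1$ and $D_{y\mu}$ acts on piece $y$. In particular, $C_{s+1,\mu}=C_\mu$.

Let $Q^{(y)}$ be the sum of the squares of all the $C$ and $D$ operators acting on piece $y$. By (\ref{J}) and (\ref{ends}),
\begin{equation}
Q^{(y)}\leq G_y+4J\quad(y=0,s+1),\qquad
Q^{(y)}\leq\tfrac14G_y+2J\quad(1\leq y\leq s).
\label{pieces}
\end{equation}
Using the product of the unrestricted ground states of the pieces as a trial state gives
\begin{equation}
E_1\leq E_*+(s+4)J.
\label{trial}
\end{equation}

To cut $y$, which separates pieces $y-1$ and $y$, attach complex Brownian motions $\xi_y=(\xi_{y\mu})$. They are all independent, with $d\xi\,d\bar\xi=d\tau$ and $d\xi\,d\xi=0$. Define propagators on the individual pieces by the It\^o equations
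\begin{equation}
dU_y=\Big(-G_y\,d\tau+\sum_\mu C_{y+1,\mu}\,d\xi_{y+1,\mu}-\sum_\mu D_{y\mu}\,d\bar\xi_{y\mu}\Big)U_y,
\qquad U_y(0)=1,
\end{equation}
omitting terms for nonexistent cuts. These equations are linear and finite-dimensional, so all moments exist.

Let $\Ex_y$ denote the average over $\xi_y$, and $\Ex$ the average over all the fields. Set
\begin{equation}
U=U_0\otimes\cdots\otimes U_s,\qquad W=\Ex_1\cdots\Ex_s\,U.
\end{equation}
In the product of the propagators, the It\^o cross terms restore the bonds $-C_{y\mu}D_{y\mu}\,d\tau$. Since $U_{s+1}$ depends only on $\xi_{s+1}$,
\begin{equation}
e^{-\tau(H'-E_*)}=\Ex\,[W\otimes U_{s+1}].
\label{decouple}
\end{equation}
Averaging the equation for $U$ over the inner fields gives
\[
dW=\Big[-(H_{\cal S}-E_c)\,d\tau+\sum_\mu C_\mu\,d\xi_{s+1,\mu}\Big]W.
\]
Comparison with (\ref{master}) shows that
\begin{equation}
\rho(\tau)\equiv\Ex\,[W\sigma(0)W^\dagger]=e^{2\tau E_c}\sigma(\tau).
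\label{rho}
\end{equation}
Thus $\sigma(\tau)$ is positive semidefinite and has the same leading eigenvectors as $\rho(\tau)$.

We also need second moments. It\^o's formula expresses $d\,\Ex\|Uv\|^2/d\tau$ as the mean expectation, in the vector $Uv$, of
\begin{equation}
-2(H_{\cal S}-E_c)+\sum_{y=0}^sQ^{(y)}\leq2\sum_{y=0}^s\left(Q^{(y)}-G_y\right)\leq(4s+8)J.
\end{equation}
We have used $-2CD\leq C^2+D^2$ and (\ref{pieces}). For $U_{s+1}$ the corresponding operator is $Q^{(s+1)}-2G_{s+1}\leq4J$. Therefore
\begin{equation}
\Ex\|Uv\|^2\leq e^{(4s+8)J\tau}\|v\|^2,\qquad
\Ex\|U_{s+1}z\|^2\leq e^{4J\tau}\|z\|^2.
\label{moments}
\end{equation}

\subsection{The discarded weight}
\label{weight}

Put $\zeta=\sum_k\|v_k\|^2$. We show that, for every choice of seeds and each of the times used in step 3,
\begin{equation}
\tr\,[(1-\Pi)\rho(\tau)]\leq\zeta\,e^{(4s+8)J\tau-14\ell}.
\label{discard}
\end{equation}
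The argument combines Maurey's empirical method with Hoeffding's orthogonal decomposition \cite{sampling}. The samples introduced here are used only in the proof.

For each $y=1,\ldots,s$, draw $r=\lceil e^{14q}\rceil$ independent copies of $\xi_y$, independently for different cuts. Let $\hat\Ex_y$ be the average over these copies, and put $\mathbb{D}_y=\Ex_y-\hat\Ex_y$. Expanding from the outermost cut inwards gives
\begin{equation}
\Ex_1\cdots\Ex_s=\sum_{y=1}^s\Ex_1\cdots\Ex_{y-1}\,\hat\Ex_y\,\mathbb{D}_{y+1}\cdots\mathbb{D}_s
+\mathbb{D}_1\cdots\mathbb{D}_s .
\label{telescope}
\end{equation}

Apply this identity to $U$. Once $\xi_y$ is fixed, $U$ factorises across cut $y$, and its two factors involve disjoint sets of remaining fields. The $y$th term is therefore a sum of $r$ products $O_{ya}\otimes O'_{ya}$. The factor $O_{ya}$ acts on pieces $0,\ldots,y-1$ and depends only on the $a$th copy of $\xi_y$. The factor $O'_{ya}$ acts on at most $2s$ bare sites, whose operators form a space of dimension at most $d^{4s}$.

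Let ${\cal F}$ be the span of the vectors $(O_{ya}\otimes O')v_k$, for all $y$, $a$ and $k$ and all operators $O'$ on pieces $y,\ldots,s$. This space does not depend on $\xi_{s+1}$, and
\begin{equation}
\dim{\cal F}\leq2\nu s\,r\,d^{4s}=m_0 .
\end{equation}
The distance from $Wv_k$ to ${\cal F}$ is at most $\|\mathbb{D}_1\cdots\mathbb{D}_sUv_k\|$.

To estimate this remainder, put $f_k=\prod_{y=1}^s(1-\Ex_y)\,Uv_k$. The operators $1-\Ex_y$ are orthogonal projections in mean square, so $\Ex\|f_k\|^2\leq\Ex\|Uv_k\|^2$. Moreover,
\begin{equation}
\mathbb{D}_1\cdots\mathbb{D}_sUv_k=(-1)^s\,\hat\Ex_1\cdots\hat\Ex_sf_k .
\end{equation}
Up to sign, the right side is an average of $r^s$ terms. Any two distinct terms use different copies of at least one field, and $f_k$ has mean zero in each inner field separately. The terms are therefore orthogonal in mean square, and the remainder has mean square $r^{-s}\Ex\|f_k\|^2$.

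Now $r^{-s}\leq e^{-14\ell}$. By (\ref{moments}), some choice of the copies makes the weight of $\rho(\tau)$ outside ${\cal F}$ no larger than the right side of (\ref{discard}). Among spaces of dimension at most $m_0$, the span of the leading eigenvectors discards the least weight. That span is contained in ${\cal B}$, which proves (\ref{discard}).

\subsection{The seed vectors}

Let ${\cal T}$ be the span of the eigenvectors of $H'$ with energies below $E_1+3\Delta$. By the min-max principle, $\dim{\cal T}\leq\nu$. Put $\Lambda=12eMN^3$. We show that, with probability at least $1-2/N^2$, every unit vector $\psi\in{\cal T}$ is the orthogonal projection onto ${\cal T}$ of a vector
\begin{equation}
\chi=\sum_kv_k\otimes z_k,\qquad\text{with}\qquad
\Big(\zeta\sum_k\|z_k\|^2\Big)^{1/2}\leq\Lambda .
\label{seed}
\end{equation}
Notice that (\ref{seed}) implies $\|\chi\|\leq\Lambda$.

Define $\Gamma:{\cal T}\to{\cal R}^{2\nu}$ by $\Gamma\psi=\big((\langle v_k|\otimes1)\psi\big)_k$, so that $\|\Gamma\|^2\leq\zeta$. By Markov's inequality, $\zeta\leq\zeta_0\equiv2\nu MN^2$ except with probability $N^{-2}$.

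For a fixed unit vector $\psi$ with Schmidt weights $p_a$, and any $\theta>0$, the Gaussian average of $e^{-\theta\|\Gamma\psi\|^2}$ is
\[
\prod_a(1+\theta p_a)^{-2\nu}\leq\theta^{-2\nu}.
\]
Taking $\kappa=\sqrt{\zeta_0}/\Lambda$ and $\theta=\nu/(2\kappa^2)$ gives
\begin{equation}
\Pr\big(\|\Gamma\psi\|\leq2\kappa\big)\leq(2e\kappa^2/\nu)^{2\nu}.
\end{equation}
By the usual volume argument, the unit sphere of ${\cal T}$ has a net of radius $1/\Lambda$ with at most $(3\Lambda)^{2\nu}$ points. The probability that $\|\Gamma\psi\|\leq2\kappa$ at any of them is at most $(6e\kappa^2\Lambda/\nu)^{2\nu}=N^{-2\nu}$.

Outside these two exceptional events, $\|\Gamma\psi\|\geq\kappa$ on the whole sphere. The adjoint of $\Gamma$ then has a right inverse of norm at most $1/\kappa$. This adjoint maps $(z_k)$ to the projection of $\sum_kv_k\otimes z_k$ onto ${\cal T}$, so (\ref{seed}) follows.

\subsection{The error in one step}

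Let $\psi$ be a normalised eigenvector of $H'$ with energy at most $E_1+2\Delta$, and choose $\chi$ as in (\ref{seed}). With $T_\ell$ the Chebyshev polynomial, define
\begin{equation}
Z=e^{-\beta(H'-E_1-3\Delta)},\qquad F=T_\ell(2Z-1)=\sum_{t=0}^{\ell}c_tZ^t .
\end{equation}
The coefficients alternate in sign, so $\sum_t|c_t|=|T_\ell(-3)|\leq6^\ell$.

On the orthogonal complement of ${\cal T}$ we have $0<Z\leq1$, and hence $|F|\leq1$. The eigenvalue of $F$ on $\psi$ is at least
\begin{equation}
T_\ell(1+2\beta\Delta)\geq\tfrac12\left(1+2\sqrt{\beta\Delta}\right)^\ell\geq\tfrac12e^\gamma,
\qquad\gamma\equiv\ell\sqrt{\beta\Delta}=q\sqrt{s/K}.
\label{gain}
\end{equation}

Next put $\tau=t\beta$. Equation (\ref{decouple}) and the Cauchy-Schwarz inequality give
\begin{align}
\|(1-\Pi)Z^t\chi\|
&\leq e^{\tau(E_1+3\Delta-E_*)}\,
\big(\tr\,[(1-\Pi)\rho(\tau)]\big)^{1/2}
\Big(\sum_k\Ex\|U_{s+1}z_k\|^2\Big)^{1/2}\nonumber\\
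&\leq\Lambda\,e^{(3s+13)J\tau-7\ell}\leq\Lambda\,e^{-3\ell}.
\end{align}
The second line uses (\ref{trial}), (\ref{moments}), (\ref{discard}) and (\ref{seed}), and then $J\tau\leq\ell/s$. Summing over $t$ yields $\|(1-\Pi)F\chi\|\leq\Lambda$.

Since $\chi-\psi$ is orthogonal to ${\cal T}$, we also have $\|F(\chi-\psi)\|\leq\Lambda$. It follows from (\ref{gain}) that
\[
\|(1-\Pi)\psi\|\leq4\Lambda e^{-\gamma}.
\]
The two terms in the definition of $s$ ensure, respectively, that $\gamma\geq100q$ and $\gamma\geq31L$. Thus $\gamma-42q\geq15L$, and (\ref{sizes}) gives
\begin{equation}
\|(1-\Pi)\psi\|\leq\epsilon_0\equiv48e\,\nu^2N^3e^{-15L}.
\label{onestep}
\end{equation}

\subsection{Accumulation of errors}

We need a variational estimate. Let $H'\geq E_1$ have $j$th level $E'_j\leq E_1+2\Delta$, and let $P$ be a projector. Suppose that, for each unit vector $\psi$ in the span of the first $j$ eigenvectors, $\varphi=(1-P)\psi$ satisfies
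\[
\|\varphi\|\leq\epsilon\leq\tfrac12,\qquad\langle\varphi|H'-E_1|\varphi\rangle\leq\epsilon'.
\]
Expanding $P\psi=\psi-\varphi$ gives $\langle P\psi|H'-E'_j|P\psi\rangle\leq4\Delta\epsilon+\epsilon'$, while $\|P\psi\|^2\geq3/4$. By the min-max principle, restriction to the range of $P$ raises the $j$th level by at most
\begin{equation}
2(4\Delta\epsilon+\epsilon').
\label{ritz}
\end{equation}

Now follow the method one generation at a time. Let $H'$ be the ring Hamiltonian with all the preceding truncations imposed. For each long arc of the current generation, its space has the form ${\cal S}\otimes{\cal R}$ considered above. There are at most $N/2$ long arcs in total, since each has its own $2s$ bare sites. A union bound shows that (\ref{onestep}) holds for all of them with probability at least $1-1/N$.

The projectors $\Pi_a$ of one generation commute, so their product $P$ obeys $1-P\leq\sum_a(1-\Pi_a)$. As $j\leq\nu$, we may take $\epsilon=\sqrt{N\nu}\,\epsilon_0$ in (\ref{ritz}). The bound $\pm\sum_iV_i\leq\frac12\sum_iQ_i$ shows that the spectrum of $H$ has width at most $2Nw$. Hence we may take $\epsilon'=2Nw\epsilon^2$.

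Each generation then raises the level by at most $4Nw\epsilon$. The total rise is at most
\begin{equation}
4N^2w\epsilon=192e\,N^{11/2}\nu^{5/2}w\,e^{-15L}\leq\delta .
\end{equation}
Because $\delta\leq\Delta$, a level which starts at or below $E_1+\Delta$ stays at or below $E_1+2\Delta$ throughout the induction. This completes the proof of Theorem 1.

\section{Use of translational symmetry}

We count exact arithmetic operations. Drawing a Gaussian number or evaluating an exponential costs one operation, and diagonalising a Hermitian matrix of order $n$ costs $O(n^3)$.

\medskip
\noindent{\bf Theorem 2.} {\em The energies in Theorem 1 can be computed in $m^{O(1)}\ln N$ operations for a uniform ring, and in $m^{O(1)}N$ operations in general. The exponent of $m$ is an absolute constant.}
\medskip

Equation (\ref{master}) is solved by diagonalising (\ref{super}), whose order is $M^2\leq m^6$. Every other matrix used has order at most $m^3$, and $R,\ell\leq m$. The cost per arc is thus $m^{O(1)}$, and there are $O(N)$ arcs.

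On a uniform ring, arcs of equal length in one generation can share their seeds and their block space. The proof above used only a union bound over the arcs of a generation, so sharing does not affect it. By induction, the lengths in a generation take at most two consecutive values. Only $O(\ln N)$ distinct steps are therefore performed, which proves Theorem 2.

Three consequences follow from (\ref{mbound}).

\begin{enumerate}
\item Since $(K\ln d)^{1/3}L^{2/3}\leq K\ln d+L$, the cost is at most
\begin{equation}
d^{O(J/\Delta)}\,(N\nu w/\delta)^{O(1)}.
\end{equation}
It is polynomial in $d$ at fixed $J/\Delta$. Some power of $d$ is unavoidable in a block basis. Aharonov {\it et al.} \cite{aharonov} construct a gapped chain with site dimensions $d,3,3,d$ and entanglement entropy of order $\ln d$. Its $J$ is bounded, because every bond involves a three-state site.

\item For a uniform ring with $d$, $K$, $w$ and $\nu$ fixed, the cost is $\exp O[\ln^{2/3}(N/\delta)]=(N/\delta)^{o(1)}$. Here $\delta$ is the error in the total energy, so the gaps between the computed levels also have error at most $\delta$.

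\item At a conformal critical point one expects $\ln\nu=O(1+\sqrt{N\Delta})$ \cite{cardy}. If this count holds, the choice $\Delta=N^{-1/3}$ resolves all gaps of order $1/N$ to inverse polynomial accuracy. At fixed $d$ and couplings, the cost is $\exp O(N^{1/3})$.
\end{enumerate}

\section{Application to systems with infinitely many states per site}

Let each site carry a fixed finite number of internal states and an oscillator, with number operator $n_i=b_i^\dagger b_i$. We assume that, as polynomials in $b_i$ and $b_i^\dagger$ with matrix coefficients, $h_i$ has degree at most four and $A_{i\alpha}$ and $B_{i\alpha}$ have degree at most one. We also assume (\ref{J}) and
\begin{equation}
h_i\geq c\,n_i-C,\qquad c>0.
\label{confine}
\end{equation}
In this section positive constants depend only on $J$, $R$, the constants in (\ref{confine}) and a bound on the coefficients. The levels $E_j$ are the limits of the variational levels as the cutoff on the $n_i$ is removed.

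A cutoff raises the lowest eigenvalue of $h_i$ by a bounded amount. After enlarging $J$ by a constant, (\ref{J}) therefore holds at every cutoff, with $h_i$ shifted to have lowest eigenvalue zero.

The first example is the $XY$ spin-Peierls ring of Refs.~\cite{caron,bursill}. With $u_i=b_i+b_i^\dagger$,
\begin{equation}
H=\sum_i\left[1+g(u_{i+1}-u_i)\right]\left(S_i^xS_{i+1}^x+S_i^yS_{i+1}^y\right)+\omega\sum_in_i .
\end{equation}
For $a=x,y$ take the two pairs
\[
(A,B)=\big(\eta(1-gu)S^a,\;S^a/\eta\big),\qquad(A,B)=\big(S^a/\eta,\;\eta guS^a\big).
\]
Using $u^2\leq4n+2$, we obtain $Q\leq6\eta^2g^2n+\eta^2(1+3g^2)+\eta^{-2}$. The choice $\eta^{-2}=1+24g^2/\omega$ establishes (\ref{J}) with
\begin{equation}
J=2+\omega/8+24g^2/\omega ,
\end{equation}
independently of the phonon cutoff.

For the repulsive Bose-Hubbard ring with a chemical potential, $Q_i$ is linear in $n_i$ and $h_i$ is quadratic. For the lattice $\phi^4$ model, $Q_i$ is quadratic in the field and the potential is quartic; the potential need not be even. Both models therefore satisfy the assumptions. So does the open Holstein chain, after a Jordan-Wigner transformation.

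\medskip
\noindent{\bf Theorem 3.} {\em For these models, let $0<2\delta\leq\Delta\leq J/2$, and suppose that at most $\nu$ levels lie below $E_1+4\Delta$. The conclusions of Theorems 1 and 2 hold with a cutoff for which $d=O(\ln^2(N\nu/\delta))$ and $w=O(d^2)$. In particular, for a uniform ring with fixed couplings and fixed $\Delta$, the cost is}
\begin{equation}
\nu^{O(1)}\exp O\!\left(L^{2/3}\ln^{1/3}L\right).
\label{bosoncost}
\end{equation}

To prove this, impose an auxiliary cutoff much larger than the one to be used. All operators are then finite matrices, and our estimates will not depend on this cutoff. Until it is removed, $E_1$ denotes the ground state energy in its presence.

Apply (\ref{ends}) to the segment $X$ consisting of all sites but $i$. It gives $H\geq\frac78h_i+E_X-\frac52J$, and a product trial state gives $E_1\leq E_X+\frac52J$. Hence $H-E_1\geq\frac78h_i-5J$. Averaging over three adjacent sites and using (\ref{confine}), we find for $E\leq E_1+2\Delta$ that
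\begin{equation}
H-E\geq c_1{\cal N}-C_1,\qquad{\cal N}=1+n_{i-1}+n_i+n_{i+1}.
\label{coercive}
\end{equation}

Let $\psi$ be a normalised eigenvector with such an energy $E$. Following the weighted-norm method of Combes and Thomas \cite{combes}, put $f=e^{\lambda\sqrt{n_i}}$ with $0<\lambda\leq1$, and $\Phi=f\psi$. The real part of $\langle\Phi|f(H-E)f^{-1}|\Phi\rangle=0$ reads
\begin{equation}
\langle\Phi|H-E|\Phi\rangle=-\langle\Phi|Y|\Phi\rangle,\qquad
Y=\tfrac12\left(fHf^{-1}+f^{-1}Hf\right)-H .
\end{equation}
Between states with $n_i=n$ and $n_i=n'$, the element of $Y$ is that of $H$ multiplied by $\cosh[\lambda(\sqrt n-\sqrt{n'})]-1$. Only $0<|n-n'|\leq4$ contributes, and this factor is then $O(\lambda^2/(1+n))$.

The on-site elements of $H$ are $O((1+n)^2)$, and the relevant bond elements are $O(\sqrt{(1+n)(1+n_{i\pm1})})$. These terms connect each occupation configuration to a bounded number of others. Bounding each product of two amplitudes by the mean of their squares gives
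\[
|\langle\Phi|Y|\Phi\rangle|\leq C_2\lambda^2\langle\Phi|{\cal N}|\Phi\rangle .
\]
Fix $\lambda$ so that $C_2\lambda^2\leq c_1/2$. Then (\ref{coercive}) gives $\langle\Phi|n_i|\Phi\rangle\leq C_3\|\Phi\|^2$. At least half of $\|\Phi\|^2$ therefore comes from $n_i\leq2C_3$, where $f$ is bounded. We conclude that
\begin{equation}
\|e^{\lambda\sqrt{n_i}}\psi\|\leq C_4 .
\label{tail}
\end{equation}

Now let $P$ impose $n_i\leq n_*$ at every site. For a unit vector $\psi$ in the span of at most $\nu$ such eigenvectors, (\ref{tail}) shows that $\varphi=(1-P)\psi$ obeys
\[
\|\varphi\|\leq C_4\sqrt{N\nu}\,e^{-\lambda\sqrt{n_*}}.
\]
Furthermore, $H-E_1\leq C_5\sum_i(1+n_i)^2$. Since $P$ commutes with $n_i$, a second use of (\ref{tail}) gives
\begin{equation}
\langle\varphi|(1+n_i)^2|\varphi\rangle=\langle\varphi|(1+n_i)^2|\psi\rangle\leq C_6\sqrt\nu\,\|\varphi\|.
\end{equation}
By (\ref{ritz}), the cutoff raises each target level by $O(N^{3/2}\nu e^{-\lambda\sqrt{n_*}})$. We can now remove the auxiliary cutoff, and choose $n_*=O(\ln^2(N\nu/\delta))$ to make the rise at most $\delta/2$.

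Finally, apply Theorems 1 and 2 to the truncated ring, with window $\Delta+\delta/2$ and accuracy $\delta/2$. This window contains the target levels. The corresponding threshold in (\ref{count}) is at most $E_1+3\Delta+2\delta\leq E_1+4\Delta$, so the same $\nu$ can be used. Here $d=O(n_*)$ and $w=O(n_*^2)$, and (\ref{bosoncost}) follows from (\ref{mbound}). This proves Theorem 3.

For example, suppose that the spin-Peierls ring has the spectrum expected in its dimerised phase, namely two nearly degenerate levels below a gap. Then $\nu=2$, and both energies are obtained in $(N/\delta)^{o(1)}$ operations. If the conformal level count holds instead, the finite-size gaps used in Ref.~\cite{bursill} are obtained to inverse polynomial accuracy in $\exp O(N^{1/3}\ln N)$ operations.

\section{Summary}

A four-block method with a proved error bound was presented. It requires only the coupling condition (\ref{J}) and an upper bound on the number of low-lying levels. At fixed ratio of coupling to gap, the rigorous dependence on the site dimension was reduced from $\exp\tilde O(\ln^3d)$ to a power of $d$. For uniform gapped rings the cost was shown to be subpolynomial in both the length and the inverse error. This includes spin-Peierls, Bose-Hubbard and $\phi^4$ rings with their full oscillator spaces.

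The improvement in $d$ concerns interactions with bounded $J$. For a generic dense bond matrix, $J$ grows with $d$ and the bounds of Refs.~\cite{aklv,alvv} can be better. The constants in (\ref{parameters}) were chosen to simplify the proof and are far too large for practical work. Rounding errors were not analysed, and the performance of the method with smaller parameters remains to be tested.

\end{document}
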